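\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Counting Heads at Random:\\ Symmetry and Separability Imply Utilitarianism up to One Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rankings of allocations for a fixed society of $n$ agents, where the set of consumption bundles is arbitrary. Sufficientarianism, leximin and utilitarianism are all symmetric and separable. We show that these two properties alone force a weak order to be almost utilitarian. If there are best and worst bundles, then there is a utility function with values in $[0,1]$ such that the ranking follows total utility whenever two totals differ by more than $1+O(1/n)$. The margin falls to $O(1/k)$ if $k$ agents are unaffected by the comparison. Equivalently, up to these margins, society maximizes the expected number of agents in a random sufficient set. The constants are absolute, and no continuity, solvability or Archimedean axiom is used. Examples with four bundles show that the rate $1/k$ is optimal, and that no utility function attaining it can in general improve on the leading constant $1$.
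\end{abstract}

\section{Introduction}

Consider a planner who must rank allocations for a society of $n$ people, and who commits to just two principles. Names do not matter (\emph{symmetry}), and people who receive the same bundle under two policies have no bearing on the choice between them (\emph{separability}). She may count the people who have enough, give absolute priority to the worst off, or add up utilities. What else may she do?

The classical answer is that she must add up utilities, provided that her ranking is continuous and the set of bundles is connected. This answer is of no help in the study of sufficientarianism or leximin. These criteria are discontinuous, and the bundles of interest are often discrete. Chambers and Ye (2024) therefore work with an arbitrary set of bundles. They show that one further axiom, sufficientarian judgment, singles out the rankings that count the agents in a sufficient set. Without that axiom, symmetric and separable rankings need not have an additive representation of any kind.

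Our main result describes all of these rankings, up to a small margin. Suppose that there are a best and a worst bundle. Then there is a utility function, equal to $1$ at the best bundle and $0$ at the worst, such that society strictly prefers $x$ to $y$ whenever total utility at $x$ exceeds total utility at $y$ by more than $1+C/n$. Total utility ranges from $0$ to $n$, so the margin is essentially what one agent can gain or lose. The constant $C$ is the same for every population, every set of bundles and every ranking.

The same utility function is far more accurate when some agents are left out of the comparison. If $k$ agents consume the same in $x$ as in $y$, a margin of $C/k$ is enough. The reason is that, by separability, we may give these agents whatever we like, and so use them to measure the changes experienced by the others. For a comparison that involves only two people, the margin is of order $1/n^2$.

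The result has a sufficientarian reading. A sum of utilities in $[0,1]$ is the expected number of agents in a randomly drawn sufficient set, a criterion that Chambers and Ye propose for future study. Thus, dropping sufficientarian judgment from their characterization gives the planner essentially one new freedom, which is to randomize over what counts as enough. All other departures from head-counting are confined to the margin.

Section~\ref{sec:model} contains the model, the main theorem and its proof. Section~\ref{sec:sharp} shows that the margins are needed. Section~\ref{sec:structured} treats ordered commodity spaces and environments with no best or worst bundle. Section~\ref{sec:conclusion} concludes.

\subsection{Related Literature}

Axiomatic work on sufficientarianism includes Alcantud, Mariotti and Veneziani (2022), Bossert, Cato and Kamaga (2022), and Basili, Savaglio and Vannucci (2026). We use the framework of Chambers and Ye (2024). These papers characterize particular criteria. Our question is what follows from symmetry and separability before any distributive axiom is added.

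Exact additive representations require further assumptions. Debreu (1960) uses topology, and Krantz et al.\ (1971) use solvability and an Archimedean axiom. On finite sets, separability does not imply additivity (Kraft, Pratt and Seidenberg, 1959), and one needs the cancellation conditions of Scott (1964). Pivato (2014) dispenses with all of these when the population is infinite: a symmetric and separable ranking is then additive, with values in an ordered group, on comparisons involving finitely many agents. Our theorem is a quantitative counterpart for a single finite population.

The closest work in our setting is that of Sertel and Slinko (2007), continued by Conder, Marshall and Slinko (2007). Sertel and Slinko study separable linear orders on multisets of a fixed size. They show that such orders are additive when there are three bundles, but not in general when there are four. They also show that a non-additive order cannot be extended to all larger populations. We are not aware of an earlier bound on the failure of additivity that is independent of the set of bundles.

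Chambers and Echenique (2025) derive approximate representations from axioms that hold approximately. Their bounds for lotteries grow with the number of prizes. Such growth is typical, since an almost affine function on a simplex can be far from every affine function when the dimension is large (Laczkovich, 1999). Our axioms hold exactly, and this lets us remove the dependence on dimension. The step that does so adapts a pigeonhole argument of Eisenbrand and Shmonin (2006) from integer programming. We also use the standard sequences of measurement theory, and a lemma on sums of real numbers in the spirit of Kneser (1956), which we prove directly.

\section{The Model and Results}\label{sec:model}

Let $A$ be a set of \emph{bundles} and let $N=\{1,\ldots,n\}$, $n\ge2$, be the set of agents. An \emph{allocation} is a member of $A^N$, and $\succeq$ is a binary relation on allocations. For $M\subseteq N$, the allocation $(x_M,y_{-M})$ agrees with $x$ on $M$ and with $y$ elsewhere.

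\medskip\noindent\textbf{Weak order}: $\succeq$ is complete and transitive.

\medskip\noindent\textbf{Symmetry}: $x\sim x\circ\sigma$ for every allocation $x$ and permutation $\sigma$ of $N$.

\medskip\noindent\textbf{Separability}: $(x_M,y_{-M})\succeq(x'_M,y_{-M})$ implies $(x_M,y'_{-M})\succeq(x'_M,y'_{-M})$, for all $M\subseteq N$ and all allocations $x,x',y,y'$.

\medskip
Under these axioms, bundles are weakly ordered by setting $a\ge^*a'$ if $(a,x_{-i})\succeq(a',x_{-i})$. The choice of $i$ and $x$ is immaterial. Our last axiom only fixes a unit of measurement. For finite $A$ it says that $\succeq$ is not total indifference, and we remove it in Section~\ref{sec:structured}.

\medskip\noindent\textbf{Boundedness}: There are $b,t\in A$ with $(t,\ldots,t)\succ(b,\ldots,b)$ and $(t,x_{-i})\succeq x\succeq(b,x_{-i})$ for all $x$ and $i$.

\medskip
A function $u:A\to[0,1]$ is \emph{normalized} if $u(b)=0$, $u(t)=1$, and $a\ge^*a'$ implies $u(a)\ge u(a')$. Write $U(x)=\sum_iu(x_i)$. In a comparison of $x$ and $y$, agent $i$ is \emph{unaffected} if $x_i=y_i$, and \emph{affected} otherwise.

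\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $\succeq$ satisfies weak order, symmetry, separability and boundedness, then there is a normalized $u$ such that $x\succ y$ in each of the following cases.
\begin{enumerate}
\item $U(x)-U(y)>1+C/n$.
\item $U(x)-U(y)>C/k$, and at least $k\ge1$ agents are unaffected.
\item $U(x)-U(y)>Cm/n^2$, and at most $m\le 3n/4$ agents are affected.
\end{enumerate}
\end{theorem}

To connect this with sufficientarianism, let $S_\beta=\{a:u(a)\ge\beta\}$. Then
\begin{equation}\label{eq:head}
U(x)=\int_0^1|\{i\in N:x_i\in S_\beta\}|\,d\beta ,
\end{equation}
which is the expected headcount when the sufficient set $S_\beta$ is drawn at random. The sufficientarian rankings are those represented exactly by a $\{0,1\}$-valued $u$.

The proof rests on a dichotomy. Either changes involving few agents form a fine measuring rod, or the utilities of all bundles lie close to a coarse grid. In the first case, the rod improves any utility function whose error is too large. In the second, the ranking resembles a headcount with several grades, and we build the utility function from the way it breaks ties. These arguments handle comparisons among a fraction of the population. We reach the other comparisons by cutting them into small steps.

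Until the end of the proof, $A$ is finite and $n$ exceeds a sufficiently large absolute constant. Constants implied by $O(\cdot)$ are absolute. We fix
\[
r=\lfloor n/100\rfloor,\qquad \kappa=10^{-8}.
\]

\subsection{Reforms}

A \emph{reform} is a vector $z\in\Z^A$ whose coordinates sum to zero. Its \emph{size} $\|z\|=\frac12\sum_a|z_a|$ is a norm, and $B(m)$ is the set of reforms of size at most $m$. We identify bundles with unit vectors. Each reform $z$ is then a sum of $\|z\|$ \emph{elementary} reforms $a-a'$. We put $e=t-b$. For any $f:A\to\R$ we write $f(z)=\sum_az_af(a)$.

By symmetry, an allocation can be identified with the vector that counts its bundles. By separability, the comparison of $x$ and $y$ depends only on the reform $x-y$. Every $z\in B(n)$ is such a difference, and we write $z\succeq0$ if $x\succeq y$. The notation $z\succ0$ and $z\sim 0$ is analogous, and $z\succeq z'$ means $z-z'\succeq0$.

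\begin{lemma}\label{lem:triangle}
If $z\succeq0$, $w\succeq0$ and $\|z\|+\|w\|+\|z+w\|\le2n$, then $z+w\succeq0$. The conclusion is strict if either hypothesis is.
\end{lemma}

\begin{proof}
Take coordinatewise maxima $p=\max\{0,z,z+w\}$ and $p'=\max\{0,w,z+w\}$. In each coordinate,
\[
p+p'-(z+w)=\max\{0,z,z+w\}-\min\{0,z,z+w\}=\tfrac12(|z|+|w|+|z+w|).
\]
So the coordinates of $p+p'$ sum to at most $2n$. Interchanging $z$ and $w$ if necessary, we may assume that those of $p$ sum to at most $n$. Choose an allocation $x\ge p$. Then $x-z$ and $x-z-w$ are allocations, and $x\succeq x-z\succeq x-z-w$.
\end{proof}

Induction gives the \emph{sum rule}: if some reforms are all $\succeq0$ and their sizes total at most $n$, then their sum is $\succeq0$, strictly so if one of them is $\succ0$. We use this rule to add and chain comparisons. For example, every elementary reform lies between $-e$ and $e$.

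For $u:A\to\R$ and $m\le n$, define the \emph{error}
\[
E(u,m)=\max\{-u(z):z\in B(m),\ z\succeq0\}\ge0.
\]
By completeness, $z\succ0$ whenever $z\in B(m)$ and $u(z)>E(u,m)$. Replicating a reform $\lfloor m'/m\rfloor$ times gives
\begin{equation}\label{eq:rep}
E(u,m)\le\frac{2m}{m'}E(u,m')\qquad(0<m\le m'\le n).
\end{equation}

Any $u$ with $u(b)=0$ and $u(t)=1$ is close to a normalized function. Set $\bar u(a)=0$ if $b\ge^*a$, and otherwise $\bar u(a)=\min\{1,\max_{a\ge^*a'}u(a')\}$. Then $\bar u$ is normalized. Since $a\ge^*a'$ implies $u(a)\ge u(a')-E(u,1)$, we have $|\bar u-u|\le E(u,1)$ on $A$. Hence, by \eqref{eq:rep},
\begin{equation}\label{eq:norm}
|\bar u(z)-u(z)|\le4\|z\|E(u,m)/m\qquad(1\le m\le n).
\end{equation}

We next show how to move between two reforms in small steps. We use the Steinitz lemma (Grinberg and Sevast'yanov, 1980): vectors in a $d$-dimensional normed space that sum to zero and have norm at most $1$ can be ordered so that all partial sums have norm at most $d$.

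\begin{lemma}\label{lem:path}
Let $f_1,f_2:A\to\R$ each take values in an interval of length $1$. Let $k\ge10$ and $y,z\in B(n-k)$. Let $\lambda_1,\ldots,\lambda_J>0$ be weights summing to $1$, with $\lambda_i\min\{\|y\|,\|z\|\}\le k/2$, and put $\tau_i=\lambda_1+\cdots+\lambda_i$. There are reforms $y=p_0,\ldots,p_J=z$ with
\[
|f_j(p_i)-f_j(y)-\tau_if_j(z-y)|\le10\qquad(j=1,2)
\]
and the following property. Take any reforms $c_0,\ldots,c_J$ of size at most $\gamma\le k/10$, with $c_0=c_J=0$, and define the \emph{steps} $w_i=(p_i+c_i)-(p_{i-1}+c_{i-1})$. Then
\[
\|w_i\|\le\lambda_i(\|y\|+\|z\|)+2\gamma+2.
\]
Moreover, if $y,w_1,\ldots,w_J$ are all $\succeq0$, at least one strictly, then $z\succ0$.
\end{lemma}

\begin{proof}
Write $z$ as a sum of $\|z\|$ elementary reforms. Apply the Steinitz lemma, with the maximum norm, to their values under $(f_1,f_2)$ minus the average value. In the resulting order, let $z[\tau]$ be the sum of the first $\lfloor\tau\|z\|\rfloor$ terms. Then $|f_j(z[\tau])-\tau f_j(z)|\le5$. Do the same for $y$, and put $p_i=y-y[\tau_i]+z[\tau_i]$. Both displayed bounds follow.

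The sizes of $p_{i-1}+c_{i-1}$, $w_i$ and $p_i+c_i$ total at most
\[
2(1-\tau_{i-1})\|y\|+2\tau_i\|z\|+4\gamma+4.
\]
The numbers $1-\tau_{i-1}$ and $\tau_i$ are at least $\lambda_i$ and sum to $1+\lambda_i$. So the total is at most $2(n-k)+k+4\gamma+4\le2n$, and Lemma~\ref{lem:triangle} applies at each step.
\end{proof}

A \emph{grading of height $q$} is a function $\ell:A\to\{0,\ldots,q\}$ with $\ell(b)=0$ and $\ell(t)=q$, whose values have greatest common divisor $1$. We call $\ell(z)$ the \emph{level} of $z$. The grading is \emph{decisive} if every $z\in B(\kappa n)$ of positive level satisfies $z\succ0$. A \emph{tilt} for $\ell$ is a function $\phi:A\to[-2/q,2/q]$ with $\phi(b)=\phi(t)=0$.

Every level has a small representative. The values of $\ell$ generate the integers modulo $q$. So for $0<j<q$ we can write $\ell(a_1)+\cdots+\ell(a_m)=j+pq$ with $0\le p\le m\le q-1$. Put $g_j=a_1+\cdots+a_m-pt-(m-p)b$, which has size at most $q-1$. Put $g_0=0$, and extend to all integers $j$ by $g_{j+q}=g_j+e$. Then, for every tilt $\phi$,
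\begin{equation}\label{eq:g}
\ell(g_j)=j,\qquad\|g_j\|\le|j|/q+q,\qquad|\phi(g_j)|\le4.
\end{equation}

\begin{lemma}\label{lem:gpath}
Let $\ell$ be a grading of height $q$ and $\phi$ a tilt. Let $k$, $y$, $z$ and the weights be as in Lemma~\ref{lem:path}. Suppose that $k\ge110q$ and that each $\lambda_i\ell(z-y)$ is an integer. Then the steps can be chosen so that
\[
\ell(w_i)=\lambda_i\ell(z-y),\qquad|\phi(w_i)-\lambda_i\phi(z-y)|\le100,\qquad\|w_i\|\le\lambda_i(\|y\|+\|z\|)+24q.
\]
\end{lemma}

\begin{proof}
Take $f_1=\ell/q$ and $f_2=q\phi/4$. The integer $j_i=\ell(y)+\tau_i\ell(z-y)-\ell(p_i)$ has absolute value at most $10q$. Take $c_i=g_{j_i}$ and $\gamma=11q$, and use \eqref{eq:g}.
\end{proof}

\subsection{On approximate additivity}

The next lemma is the reason that our bounds do not depend on $A$. The function $\ell$ in it may be identically zero.

\begin{lemma}\label{lem:linear}
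Let $\delta>0$ and $\ell:A\to\{0,\ldots,r\}$. Suppose that $V:B(r)\to[-r^2\delta,r^2\delta]$ satisfies the following conditions.
\begin{enumerate}
\item $|V(z+w)-V(z)-V(w)|\le\delta$ whenever $z,w,z+w\in B(r)$.
\item $V(z)\ge V(z')$ whenever $z\succeq z'$ and $\ell(z)=\ell(z')$.
\end{enumerate}
Put $v(b)=0$, and $v(a)=V(r(a-b))/r$ for $a\ne b$. Then $|V(z)-v(z)|\le150\delta$ on $B(r)$.
\end{lemma}

\begin{proof}
The function $D=V-v$ also satisfies condition 1. Fix $a\neq b$, let $f(j)=D(j(a-b))$ for $0\le j\le r$, and let $F=\max|f|$. For $j\le r/2$ we have $2|f(j)|\le F+\delta$. As $f(r)=0$, we also have $|f(r-j)|\le|f(j)|+\delta$. Hence $F\le(F+3\delta)/2$, so $F\le3\delta$.

Let $X$ be the set of reforms in $B(r)$ whose coordinates other than $b$ are nonnegative. We view its members as multisets of at most $r$ bundles from $A\setminus\{b\}$. It is weakly ordered by $\succeq$. By the preceding paragraph,
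\begin{equation}\label{eq:supp}
|D(x)|\le4\sigma\delta\quad\text{if $x\in X$ contains at most $\sigma$ distinct bundles, }\sigma\ge1.
\end{equation}

Let $\tilde v(a)$ be an integer nearest to $rv(a)/\delta$, so that $|\tilde v(a)|\le r^2$. The \emph{type} of $x\in X$ is the triple $(\|x\|,\ell(x),\tilde v(x))$. There are at most $(r+1)(r^2+1)(2r^3+1)\le r^8$ types. On members of $X$ of the same type, $v$ varies by at most $\delta$.

Fix $x\in X$. Among the $\succeq$-best members of $X$ of the same type as $x$, let $x^*$ maximize $\sum_{a\ne b}(x^*_a)^2$. We claim that distinct submultisets $p,p'$ of $x^*$ have distinct types. Otherwise, with $w=p-p'$, both $x^*+w$ and $x^*-w$ belong to $X$ and have the type of $x$. Neither is better than $x^*$, so $w\sim0$, and both are indifferent to $x^*$. One of them has a larger sum of squares, which is a contradiction. Counting submultisets, we obtain
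\[
\prod_{a\ne b}(x^*_a+1)\le r^8.
\]

Thus $x^*$ contains at most $\sigma=\lfloor8\log_2r\rfloor$ distinct bundles, and at most $16$ of them have multiplicity $\sqrt r$ or more. Write $x^*=x'+x''$, where $x'$ consists of all copies of these frequent bundles. By \eqref{eq:supp}, $|D(x')|\le64\delta$. Since $n$ is large, $\|\sigma x''\|\le\sigma^2\sqrt r\le r$. Condition 1 and \eqref{eq:supp} then give $\sigma|D(x'')|\le|D(\sigma x'')|+\sigma\delta\le5\sigma\delta$. Therefore $|D(x^*)|\le70\delta$, and by condition 2,
\[
V(x)\le V(x^*)\le v(x^*)+70\delta\le v(x)+71\delta.
\]
Using a worst member of the type instead gives $V(x)\ge v(x)-71\delta$. Finally, every reform in $B(r)$ is a difference of two members of $X$, so $|D|\le143\delta$ on $B(r)$.
\end{proof}

We now state the dichotomy. It concerns real numbers only.

\begin{lemma}\label{lem:dich}
Let $u$ be normalized, $\delta>0$, and $s>1/\delta$ an integer. At least one of the following holds.
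\begin{enumerate}
\item Every real number is within $\delta$ of the set $\Z+u(B(s))$.
\item There is a grading $\ell$ of height $q\le1/\delta$ with $|qu(a)-\ell(a)|\le1/s$ for all $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that 1 fails, so that $\delta<1/2$ and $s>2$. Let $F_j=\Z+u(B(j))+[-\delta/2,\delta/2]$. These closed sets have period $1$ and increase with $j$. Their components have length at least $\delta$, and the complement of $F_s$ contains an interval of length $\delta$. Choose $j<s$ such that $F_{j+1}\setminus F_j$ has measure at most $1/s$ per period. Write $F=F_j$ and $F'=F_{j+1}$. Since $1/s<\delta$, the set $F'\setminus F$ contains no interval of length $\delta$.

A \emph{gap} of a set is a component of its complement. Each gap $I$ of $F$ contains at most one gap $I'$ of $F'$, since two would be separated by a component of $F'$ lying in $I$. Put $I'=\varnothing$ if there is none. Over one period, $\sum(|I|-|I'|)\le1/s<\delta$. So some $\gamma\in(0,\delta)$ lies in none of the intervals $[|I'|,|I|]$. Call $I$ \emph{large} if $|I|>\gamma$, in which case $|I'|>\gamma$ as well. Large gaps exist. List them from left to right as $I_i=(\alpha_i,\beta_i)$, $i\in\Z$, with $I_{i+q}=I_i+1$, and write $I'_i=(\alpha'_i,\beta'_i)$. They are separated by components of $F$, so $q\le1/\delta$.

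Fix $a\in A$. Both $F+u(a)$ and $F-u(a)$ lie in $F'$. Hence $I'_i+u(a)$ misses $F$, and so lies in a large gap $I_{\pi(i)}$. The map $\pi$ is nondecreasing, and $\pi(i+q)=\pi(i)+q$. It is also injective. Indeed, a component of $F$ lies between $I'_i$ and $I'_{i+1}$, and if $\pi(i)=\pi(i+1)$, its translate by $u(a)$ would lie in $F'\setminus F$. Consequently $\pi(i)=i+\ell(a)$ for some integer $\ell(a)$. Summing the inequalities
\[
\alpha_{i+\ell(a)}\le\alpha'_i+u(a),\qquad\beta'_i+u(a)\le\beta_{i+\ell(a)}
\]
over $i=1,\ldots,q$ gives $|qu(a)-\ell(a)|\le1/s$. As $s>2$, we have $\ell(b)=0$, $\ell(t)=q$ and $0\le\ell\le q$. Dividing $\ell$ and $q$ by the greatest common divisor of the values of $\ell$ preserves all the bounds.
\end{proof}

\begin{proposition}\label{prop:small}
There is a normalized $u$ such that either $E(u,r)=O(1/n)$, or $E(u,r)=O(1/q)$, where $q$ is the height of some decisive grading.
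\end{proposition}

\begin{proof}
By compactness, some normalized $u$ minimizes $\varepsilon=E(u,r)$. Put $K=20000$, $s=\lfloor r/K\rfloor$ and $\delta=\varepsilon/K$. If $s\delta\le1$, then $\varepsilon=O(1/n)$. Otherwise Lemma~\ref{lem:dich} applies, and \eqref{eq:rep} gives
\begin{equation}\label{eq:short}
E(u,m)\le2m\delta/s\qquad(m\le r).
\end{equation}

Suppose that the second alternative of the lemma holds. If $z\in B(s/5)$ has positive level, then $qu(z)\ge1-2/5$. Thus $u(z)\ge3\delta/5>E(u,s/5)$, and $z\succ0$. Since $s/5\ge\kappa n$, the grading is decisive. Also $\varepsilon\le K/q$, as required.

It remains to rule out the first alternative. We begin with the following claim:
\begin{equation}\label{eq:rod}
\text{if }|j|\le6r,\ h\in B(3s)\text{ and }je+h\succeq0,\text{ then }j\ge-3s\text{ and }u(je+h)\ge-12\delta.
\end{equation}
If $j<-3s$, the sum rule gives $je+h\prec0$. If $j>3s$, then $u(je+h)>0$. In the remaining case $je+h\in B(6s)$, and \eqref{eq:short} applies. This proves the claim.

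A \emph{mark} is a reform $je+h$ with $|j|\le2r$ and $h\in B(s)$. For $z\in B(r)$, let
\[
V(z)=\max\{u(\rho):\rho\text{ is a mark and }\rho\preceq z\},
\]
and let the mark $z^\downarrow$ attain the maximum. Since $-re\preceq z\preceq re$, the maximum exists, and \eqref{eq:rod} gives $-r\le V(z)\le r+4s$. The least member of $\Z+u(B(s))$ above $V(z)$ exceeds it by at most $\min\{1,3\delta\}$. It is therefore the utility of a mark $z^\uparrow$. By the definition of $V$, we have $z^\uparrow\succ z$.

For $z,w,z+w\in B(r)$, the sum rule gives
\[
(z+w)^\uparrow-z^\downarrow-w^\downarrow\succ0,\qquad z^\uparrow+w^\uparrow-(z+w)^\downarrow\succ0.
\]
By \eqref{eq:rod}, $|V(z+w)-V(z)-V(w)|\le18\delta$. Moreover, $z\succeq z'$ implies $V(z)\ge V(z')$, and $|V|\le2r\le18r^2\delta$. Lemma~\ref{lem:linear}, with $\ell=0$, yields $v$ with $|V-v|\le2700\delta$ on $B(r)$.

By \eqref{eq:rod}, $r\le V(re)\le r+12\delta$. So resetting $v(t)$ to $1$ changes $v$ by at most $12\delta$ on $B(r)$. Since $z\succeq0$ implies $V(z)\ge0$, we now have $E(v,r)\le2712\delta$. By \eqref{eq:norm}, $E(\bar v,r)\le5\cdot2712\delta<\varepsilon$. This contradicts the choice of $u$.
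\end{proof}

\subsection{On graded rankings}

When a grading is decisive, enough small changes that do not alter the level may still outweigh one full level. We next measure these changes and find their rate of exchange against levels.

\begin{proposition}\label{prop:graded}
There is an absolute constant $K_1$ with the following property. If $\ell$ is a decisive grading of height $q\le n/(4K_1)$, then there is a normalized $u$ such that $E(u,n-k)=O(1/k)$ whenever $K_1q\le k\le n/4$.
\end{proposition}

\begin{proof}
We take $K_1$ large. The constants $C_1$ and $C_2$ below do not depend on it. By \eqref{eq:norm} with $m=3n/4$, it is enough to find $u$ with $u(b)=0$, $u(t)=1$ and the stated error.

Put $k_0=K_1q$, and let $Z$ be the set of reforms of level $1$ in $B(n-k_0)$. Suppose that $z\in B(n-k_0)$ has level $j$ with $|j|\ge2$. Lemma~\ref{lem:gpath}, with $y=0$ and $|j|$ equal weights, gives steps of level $j/|j|$ and size at most $n/2+24q\le3n/4$. We call this \emph{splitting} $z$.

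If every member of $Z$ is $\succ0$, splitting shows that the same holds for all reforms of positive level in $B(n-k_0)$. Then $u=\ell/q$ has error zero there. So assume that some $z^*\in Z$ satisfies $z^*\preceq0$.

\medskip\noindent\emph{Step 1: measuring reforms of level zero.}
Let $\omega$ be a best reform of level zero in $B(4q)$. Then $\omega\succeq0$, and $-\omega$ is a worst one. Put $M=\lceil r/q\rceil$, and write $\hat z=z-g_{\ell(z)}$ for any reform $z$.

Any $z\in B(r)$ is a sum of $M$ reforms of size at most $q$. If $0=z_0,\ldots,z_M=z$ are the partial sums, each $\hat z_i-\hat z_{i-1}$ has level zero and size at most $4q$. The sum rule gives
\[
-M\omega\preceq\hat z\preceq M\omega.
\]
If $\omega\sim0$, then every reform of level zero in $B(r)$ is $\sim0$. Apply Lemma~\ref{lem:gpath} from $g_1\succ0$ to $z^*$, with $1000$ equal weights and zero tilt. The steps have level zero and lie in $B(r)$, so $z^*\succ0$, a contradiction. Hence $\omega\succ0$.

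For $z\in B(r)$, let $V(z)\in[-M,M]$ be the integer with
\[
V(z)\omega\preceq\hat z\prec(V(z)+1)\omega.
\]
The reform $\widehat{z+w}-\hat z-\hat w$ has level zero and size at most $3q$, so it lies between $-\omega$ and $\omega$. Therefore $|V(z+w)-V(z)-V(w)|\le2$. (The sizes in this use of the sum rule total at most $25r$.) Condition 2 of Lemma~\ref{lem:linear} holds because $\hat z-\hat z'=z-z'$ when the levels agree.

That lemma yields $\phi:A\to\R$ with $|V-\phi|\le300$ on $B(r)$. It is a tilt, since $|\phi(a)|\le M/r\le2/q$ and $\phi(t)=V(re)/r=0$. If $w\in B(r)$ has level zero and $\phi(w)>300$, then $V(w)\ge1$, and so $w\succ0$.

\medskip\noindent\emph{Step 2: the rate of exchange.}
Let $k\ge k_0$, and let $y,z\in B(n-k)$ have the same level, with $y\succeq0$ and $z\preceq0$. We claim that
\begin{equation}\label{eq:same}
\phi(z)-\phi(y)\le C_1n/k
\end{equation}
for an absolute constant $C_1$. Apply Lemma~\ref{lem:gpath} with $J=1000+\lceil2n/k\rceil$ equal weights. The steps have level zero and lie in $B(r)$. If $\phi(z)-\phi(y)>400J$, all of them are $\succ0$ by Step 1, which contradicts $z\preceq0$. This proves \eqref{eq:same}.

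Write $\eta(z)=C_1n/(n-\|z\|)$, and define
\[
\theta=-\max\{\phi(z)-\eta(z):z\in Z,\ z\preceq0\},\qquad\psi=\theta\ell+\phi.
\]
By definition, $\psi(z)\le\eta(z)$ if $z\in Z$ and $z\preceq0$. If $y\in Z$ and $y\succeq0$, then \eqref{eq:same} gives $\phi(z)-\phi(y)\le\eta(y)+\eta(z)$ for the maximizing $z$. Hence $\psi(y)\ge-\eta(y)$. These facts deal with levels $1$ and $-1$, and \eqref{eq:same} with $y=0$ deals with level $0$. We obtain, for $k\ge k_0$,
\begin{equation}\label{eq:one}
z\in B(n-k),\quad|\ell(z)|\le1,\quad\psi(z)>C_1n/k\quad\Longrightarrow\quad z\succ0.
\end{equation}

To bound $\theta$, let $i=\lfloor\kappa n/(5q)\rfloor$ and $y=g_1-i\omega$. This reform has level $1$ and size at most $\kappa n$, so $y\succ0$. As $V(-i\omega)=-i$, we have $\phi(y)\le304-i$. The inequality $\psi(y)\ge-\eta(y)$ now gives, for large $K_1$,
\begin{equation}\label{eq:theta}
\theta\ge i-304-2C_1\ge\frac{\kappa n}{10q}.
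\end{equation}

\medskip\noindent\emph{Step 3: the other levels.}
Let $k_0\le k\le n/4$ and $z\in B(n-k)$. Suppose that $\psi(z)>C_2n/k$, where $C_2\ge C_1$ is a large constant. We claim that $z\succ0$.

By \eqref{eq:one}, we may assume that $j=\ell(z)$ satisfies $|j|\ge2$. Split $z$. Each step $w$ lies in $B(3n/4)$ and has $\psi(w)\ge\psi(z)/|j|-100$. So, by \eqref{eq:one}, it is enough that $\psi(z)/|j|>4C_1+100$. If $|j|\le80/\kappa$, this holds for large $C_2$. If $|j|>80/\kappa$, then \eqref{eq:theta} gives $\theta|j|\ge8n/q\ge2|\phi(z)|$. Hence $j>0$ and $\psi(z)/j\ge\theta/2\ge\kappa K_1/5$, which is enough for large $K_1$.

Finally, put $u=\psi/(\theta q)$. Then $u(b)=0$ and $u(t)=1$, and \eqref{eq:theta} gives $E(u,n-k)\le10C_2/(\kappa k)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some decisive grading has height at most $n/(4K_1)$, choose one of least height and take $u$ from Proposition~\ref{prop:graded}. Otherwise take $u$ from Proposition~\ref{prop:small}. In either case $u$ is normalized, and there is an absolute constant $C_0$ such that
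\begin{equation}\label{eq:base}
w\in B(r),\quad u(w)>C_0/n\quad\Longrightarrow\quad w\succ0.
\end{equation}
Put $K_2=\max\{K_1,C_0,10^5\}$. Our main task is to show that
\begin{equation}\label{eq:goal}
E(u,n-k)=O(1/k)\qquad(K_2\le k\le n/4).
\end{equation}
Fix such a $k$. Apply Lemma~\ref{lem:dich} with $s=\lfloor k/10^4\rfloor$ and $\delta=K_2/k$. In its second alternative, write $\mu=\max_a|qu(a)-\ell(a)|$. Then $q\le k/K_2\le s$ and $\mu\le1/s=O(1/k)$.

\medskip\noindent\emph{Case 1: the first alternative holds.}
For $z\in B(n-k)$, use Lemma~\ref{lem:path} with $y=0$, $f_1=f_2=u$, and $1000$ equal weights. The number $\tau_iu(z)-u(p_i)$ lies in $[-10,10]$. It is therefore within $\delta$ of $u(c_i)$ for a reform $c_i$ of size at most $2s+10\le k/10$, and we can take $c_0=c_J=0$. The steps lie in $B(r)$ and have utility at least $u(z)/1000-2\delta$. By \eqref{eq:base}, $z\succ0$ whenever $u(z)>1000(2K_2+C_0)/k$.

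\medskip\noindent\emph{Case 2: the second alternative holds and $\mu\le10^6/n$.}
If $w\in B(\kappa n)$ has positive level, then
\[
u(w)\ge\frac{1-2\kappa n\mu}{q}\ge\frac1{2q}\ge\frac{2K_2}n>\frac{C_0}n.
\]
So $\ell$ is decisive. Also $K_1q\le k\le n/4$. Hence $u$ was obtained from Proposition~\ref{prop:graded}, using a grading of height at most $q$, and that proposition gives \eqref{eq:goal}.

\medskip\noindent\emph{Case 3: the second alternative holds and $\mu>10^6/n$.}
Write $u=\ell/q+\mu\phi$, so that $\phi$ is a tilt with $\max|\phi|=1/q$. If all weights in Lemma~\ref{lem:gpath} are at most $1/500$, then the steps lie in $B(r)$ and satisfy $u(w_i)\ge\lambda_iu(z-y)-100\mu$. Let $z\in B(n-k)$ have level $j$.

If $|j|\ge1000$, take $y=0$. Choose $1000$ weights that sum to $1$, each equal to $\lfloor|j|/1000\rfloor/|j|$ or $\lceil|j|/1000\rceil/|j|$. They lie in $[1/2000,1/500]$. By \eqref{eq:base}, $z\succ0$ whenever $u(z)$ exceeds $2000(100\mu+C_0/n)=O(1/k)$.

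If $|j|<1000$, we first construct a small reform of level $j$ that is barely desirable. Choose $d=\pm(a-b)$ with $\phi(d)=1/q$. Let $m$ be the least integer with $(j+m\mu)/q\ge C_0/n+5\mu$, and put
\[
y=md+g_{j-m\ell(d)}.
\]
Then $\ell(y)=j$, and \eqref{eq:g} gives $C_0/n<u(y)\le C_0/n+10\mu$. Since $qC_0\le n$ and $q\mu\le1$, we have $|m|\le1010/\mu$. Thus
\[
\|y\|\le2|m|+1000+q\le4000/\mu\le r,
\]
and $y\succ0$ by \eqref{eq:base}. Apply Lemma~\ref{lem:gpath} from $y$ to $z$, with $J=1000+\lceil8000/(\mu k)\rceil$ equal weights. By \eqref{eq:base}, $z\succ0$ whenever $u(z)>u(y)+J(100\mu+C_0/n)$. This bound is $O(J\mu)=O(1/k)$. The proof of \eqref{eq:goal} is complete.

\medskip
In particular, $E(u,3n/4)=O(1/n)$. Together with \eqref{eq:rep}, this gives part 3. We also have part 2 for all $k\ge K_2$.

For part 1, use symmetry to list each of $x$ and $y$ in decreasing order of utility. Let $z$ and $z'$ be the reforms that replace $y_i$ by $x_i$ for odd $i$ and for even $i$, respectively. The alternating sum of a nonincreasing sequence in $[0,1]$ lies in $[0,1]$, so $|u(z)-u(z')|\le1$. If $U(x)-U(y)>1+2E(u,3n/4)$, it follows that both reforms are $\succ0$. Their sizes total at most $n$, so $x\succ y$. Part 1 implies part 2 for $k<K_2$, after enlarging $C$.

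We assumed that $n\ge n_0$ for an absolute constant $n_0$. For smaller $n$, any normalized function will do once $C\ge n_0^2$.

Finally, let $A$ be infinite. Normalization and the conclusions of the theorem are closed conditions on $u\in[0,1]^A$, each involving finitely many bundles. Any finitely many of them can be met by restricting $\succeq$ to a finite subset of $A$ that contains $b$ and $t$. By Tychonoff's theorem, all can be met at once.
\end{proof}

\begin{remark}
Each of the three substantive axioms is needed to obtain a margin of smaller order than $n$. On $A=\{b,t\}$, the dictatorship of agent $1$ violates only symmetry, and maximin violates only separability. Both are indifferent between $(b,t,\ldots,t)$ and $(b,\ldots,b)$. On three ordered bundles $b,a,t$, first-order stochastic dominance violates only completeness. It cannot compare $(a,\ldots,a)$ with either $(t,b,\ldots,b)$ or $(b,t,\ldots,t)$, which forces a margin of at least $(n-2)/2$.
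\end{remark}

\section{On the size of the margins}\label{sec:sharp}

Say that a normalized $u$ \emph{has margin $\varepsilon$} on a class of comparisons if $U(x)-U(y)>\varepsilon$ implies $x\succ y$ on that class. Both constructions in this section use four bundles, $t>^*t'>^*b'>^*b$.

The first shows that the margin of one agent is needed. Following a device of Kraft, Pratt and Seidenberg (1959), we interchange two adjacent alternatives in an additive order.

\begin{example}
Rank allocations first by the number of agents in the sufficient set $\{t',t\}$, then by the number who consume $t$, and then by the number who consume $b'$. The allocation $(b',\ldots,b')$ is immediately below $(t',b,\ldots,b)$. Interchange them. Up to permutations, no other pair differs by the same reform, so the new weak order is separable.

Let $u$ have margin $\varepsilon\le1$ on all comparisons, and margin $\varepsilon_m$ on those affecting at most $m$ agents. Put $\sigma=u(b')$ and $\zeta=1-u(t')$. We have $(t',\ldots,t')\succ(t,\ldots,t,b)$ and $(b',\ldots,b')\succ(t',b,\ldots,b)$. Also, raising one agent from $t'$ to $t$ outweighs lowering $m-1$ agents from $b'$ to $b$. These comparisons give
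\[
\zeta\le2/n,\qquad n\sigma\ge1-\zeta-\varepsilon,\qquad(m-1)\sigma\le\zeta+\varepsilon_m.
\]
Taking $m=n$ shows that $\varepsilon\ge1/2-O(1/n)$ for every $u$. Taking $m=\lceil n/2\rceil$ shows that $\varepsilon\ge1-O(1/n)$ for every $u$ that satisfies part 2 or part 3 of Theorem~\ref{thm:main}.
\end{example}

The second construction shows that the rate in part 2 is optimal, even if $u$ may depend on $k$.

\begin{theorem}\label{thm:sharp}
Let $n\ge56$, and let $0\le k\le n/4$ be an integer. There is a ranking on four bundles that satisfies the axioms of Theorem~\ref{thm:main}, and for which no normalized $u$ has margin less than $1/(101(k+1))$ on the comparisons leaving at least $k$ agents unaffected.
\end{theorem}

\begin{proof}
Put $L=k+2$ and $M=n-k-1$. Give $b$ and $b'$ the score $0$, give $t'$ the score $2L+1$, and give $t$ the score $2L+3$. Let $\ell(x)$ be the total score of $x$, and $\nu(x)$ the number of agents who consume $b'$. Let $\Lambda$ be the set of attainable total scores. Define $H:\Lambda\to\R$ to increase by $M$ between consecutive members of $\Lambda$ that differ by $2$, and by $2M$ between all other consecutive members. Rank allocations by $H(\ell(x))+\nu(x)$.

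This is a symmetric weak order. For separability, we check that the comparison of $x$ and $y$ depends only on $\ell(y)-\ell(x)$ and $\nu(x)-\nu(y)$. This is clear when the scores agree, so let $\ell(y)>\ell(x)$. If $\nu(x)-\nu(y)<M$, then $y\succ x$.

Otherwise, the number $i$ of agents who consume $t'$ or $t$ in $x$ is at most $n-M=L-1$. Allocations with $i$ such agents have scores
\[
i(2L+1),\quad i(2L+1)+2,\quad\ldots,\quad i(2L+3).
\]
Allocations with fewer have smaller scores, and those with more have scores of at least $i(2L+3)+3$. Hence $\ell(x)+1\notin\Lambda$. If $\ell(y)-\ell(x)\ge3$, then $H$ rises by at least $2M>n$, and $y\succ x$. If $\ell(y)-\ell(x)=2$, the comparison is decided by the sign of $\nu(x)-\nu(y)-M$. This proves separability, and boundedness follows from the same description.

Consider the reforms
\[
d=b'-b,\qquad z=t-t',\qquad z'=(L+1)t'-Lt-b,\qquad z''=z-z'.
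\]
Their scores are $0$, $2$, $1$ and $1$. With $M'=n-2k-4$, we have
\[
z\sim Md,\qquad z'\succ M'd,\qquad z''\succ M'd,
\]
and each of these comparisons affects at most $n-k$ agents. Let $u$ have margin $\varepsilon$, and put $\sigma=u(b')\ge0$. Then $u(z)\le M\sigma+\varepsilon$, while $u(z')$ and $u(z'')$ are at least $M'\sigma-\varepsilon$. So $(2M'-M)\sigma\le3\varepsilon$. Since $2M'-M=n-3k-7\ge n/8$, we get $u(z)\le25\varepsilon$ and $u(z')=u(z)-u(z'')\le26\varepsilon$. Finally, $t-b=(L+1)z+z'$, so $1\le(25k+101)\varepsilon$.
\end{proof}

\section{Structured and unbounded environments}\label{sec:structured}

Suppose first that $A$ carries a preorder $\ge$, as a commodity space does.

\medskip\noindent\textbf{Monotonicity}: If $x_i\ge y_i$ for all $i\in N$, then $x\succeq y$.

\medskip
This axiom says that $a\ge a'$ implies $a\ge^*a'$. The following is therefore immediate.

\begin{corollary}
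If $\succeq$ satisfies monotonicity and the axioms of Theorem~\ref{thm:main}, then every sufficient set $S_\beta$ in \eqref{eq:head} is closed upwards. In particular, when $A=[0,1]$, the ranking follows the expected number of agents who reach a random (weak or strict) threshold, up to the margins of Theorem~\ref{thm:main}.
\end{corollary}

Theorem~\ref{thm:main} measures its margins against the whole distance from the worst bundle to the best. That distance may not exist, or it may dwarf the stakes of the comparison at hand, as it can under leximin. We now show that any gain can serve as the unit.

Fix any bundles $t>^*b$, not necessarily best or worst, and again write $e=t-b$. A change from $a'$ to $a$ is \emph{modest} if $-e\preceq a-a'\preceq e$. That is, in a trade-off between two agents, society regards the change as no more important than a move from $b$ to $t$.

\begin{theorem}\label{thm:stakes}
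There is an absolute constant $C$ with the following property. Let $\succeq$ satisfy weak order, symmetry and separability, and let $t>^*b$. There is $u:A\to\R$ with $u(t)-u(b)=1$ such that, if each agent's change from $y$ to $x$ is modest, then $x\succ y$ in each of the following cases.
\begin{enumerate}
\item $U(x)-U(y)>C$.
\item $U(x)-U(y)>Cm/n^2$, and at most $m\le n/5$ agents are affected.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $n$ is large, since otherwise the indicator of $t$ will do. Suppose first that $A$ is finite. Let $\Gamma$ be the set of \emph{gains}, that is, reforms $a-a'$ with $0\preceq a-a'\preceq e$. Rank lists of $\lfloor n/3\rfloor$ gains by comparing their sums. Lemma~\ref{lem:triangle} does not use boundedness, and shows that this is a weak order. It is symmetric and separable, with worst gain $0$ and best gain $e$. Theorem~\ref{thm:main} gives $f:\Gamma\to[0,1]$, with $f(0)=0$ and $f(e)=1$, that has margin $O(m/n^2)$ on lists differing in at most $m\le n/5$ places.

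List the bundles in increasing order as $a_1,\ldots,a_p$. Join $i<j$ by an edge if $a_j-a_i\in\Gamma$. By the sum rule, any two indices between the ends of an edge are also joined. In each component of this graph, let $i_0$ be the first index and $i_{h+1}$ the last index joined to $i_h$, continuing until the component is exhausted. Attach every index in $(i_h,i_{h+1}]$ to $i_h$. This defines a spanning forest. If an edge has its lower end in $[i_h,i_{h+1})$, its upper end is in $(i_h,i_{h+1}]$ or $(i_{h+1},i_{h+2}]$. So its ends are connected by at most three edges of the forest.

Choose $u$ with $u(a_j)-u(a_i)=f(a_j-a_i)$ on the edges of the forest. Any other edge closes a cycle of length at most four. The cycle gives two lists of gains that have the same sum and, when padded with zeros, differ in at most four places. These lists are indifferent. Hence, on every edge,
\[
u(a_j)-u(a_i)=f(a_j-a_i)+O(1/n^2).
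\]
This remains true after rescaling $u$ so that $u(t)-u(b)=1$. A comparison involving $m$ modest changes sets a list of at most $m$ gains against another, so part 2 follows.

For part 1, note that each modest change has utility in $[-2,2]$. By the Steinitz lemma in dimension one, the agents can be divided into six groups of at most $n/5$ members, each with total utility change $(U(x)-U(y))/6+O(1)$. If $U(x)-U(y)$ exceeds a large constant, part 2 applies to each group, and the sum rule gives $x\succ y$.

For infinite $A$, apply Tychonoff's theorem to the utility differences along modest changes, which lie in $[-2,2]$. The resulting differences sum to zero around every cycle. They therefore define a function $u$ on each component of the graph of modest changes.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that in a large society, symmetry and separability leave the planner with little to choose beyond a utility function, or equivalently a distribution over sufficient sets. Distributive axioms such as sufficientarian judgment can restrict that function, and they can decide the comparisons that fall within the margin. Our results are silent about those comparisons, so they are not a characterization of the symmetric and separable rankings.

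Several questions remain. We have not tried to optimize $C$, and the value our proof gives is very large. Theorem~\ref{thm:sharp} shows that the margin $Cm/n^2$ has the right order when $m$ is about $3n/4$, but we do not know the right order when only a few agents are affected. If one seeks only the best margin on all comparisons, its asymptotic value lies between $1/2$ and $1$. Finally, it would be interesting to know whether, without symmetry, a similar result holds with a separate utility function for each agent.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item Alcantud, J.~C.~R., M.~Mariotti and R.~Veneziani (2022). Sufficientarianism. \emph{Theoretical Economics} 17.
\item Basili, M., E.~Savaglio and S.~Vannucci (2026). Sufficientarian grading rules and rankings: characterizations and implementation. arXiv:2607.08293.
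\item Bossert, W., S.~Cato and K.~Kamaga (2022). Critical-level sufficientarianism. \emph{Journal of Political Philosophy} 30.
\item Chambers, C.~P. and F.~Echenique (2025). Decision theory and the ``almost implies near'' phenomenon. arXiv:2502.07126.
\item Chambers, C.~P. and S.~Ye (2024). Haves and have-nots: a theory of economic sufficientarianism. \emph{Journal of Economic Theory} 217. arXiv:2301.08666.
\item Conder, M., S.~Marshall and A.~Slinko (2007). Orders on multisets and discrete cones. \emph{Order} 24.
\item Debreu, G. (1960). Topological methods in cardinal utility theory. In \emph{Mathematical Methods in the Social Sciences, 1959}. Stanford University Press.
\item Eisenbrand, F. and G.~Shmonin (2006). Carath\'eodory bounds for integer cones. \emph{Operations Research Letters} 34.
\item Grinberg, V.~S. and S.~V. Sevast'yanov (1980). Value of the Steinitz constant. \emph{Functional Analysis and Its Applications} 14.
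\item Kneser, M. (1956). Summenmengen in lokalkompakten abelschen Gruppen. \emph{Mathematische Zeitschrift} 66.
\item Kraft, C.~H., J.~W. Pratt and A.~Seidenberg (1959). Intuitive probability on finite sets. \emph{Annals of Mathematical Statistics} 30.
\item Krantz, D.~H., R.~D. Luce, P.~Suppes and A.~Tversky (1971). \emph{Foundations of Measurement}, Vol.~I. Academic Press.
\item Laczkovich, M. (1999). The local stability of convexity, affinity and of the Jensen equation. \emph{Aequationes Mathematicae} 58.
\item Pivato, M. (2014). Additive representation of separable preferences over infinite products. \emph{Theory and Decision} 77.
\item Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1.
\item Sertel, M.~R. and A.~Slinko (2007). Ranking committees, income streams or multisets. \emph{Economic Theory} 30.
\end{list}

\end{document}
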